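\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\allowdisplaybreaks

\title[Non-integrable data in any dimension]{Convection--diffusion equations with non-integrable data in any dimension: sharp conditions and a critical Lebesgue exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

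\begin{abstract}
We determine the large-time behaviour of solutions of $u_t-\Delta u+\partial_x(|u|^{q-1}u)=0$ in $\R^N$, for all $N\ge1$ and $q>1$, when the datum may change sign and is $O(|z|^{-\gamma})$ at infinity, $0<\gamma\le N$. For $\gamma<N$ we give necessary and sufficient conditions on the datum for convergence to a self-similar solution, in $L^p$ and in $L^{N/\gamma,\infty}$. If $\gamma>1$ and convection dominates, the profile depends on the norm. It solves a conservation law for $p<p_*=1+q\frac{N-\gamma}{\gamma-1}$, it solves an equation with transversal diffusion for $p>p_*$, and it is a family of N-waves for $p=p_*$. For $\gamma=N$ no asymptotic assumption on the datum is needed: the solution is governed by the integral of the datum over an expanding ball, whatever cancellations this integral has. These results extend and sharpen those obtained for $N=1$ by De Nitti, Ignat and Quir\'os.
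\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the behaviour as $t\to\infty$ of the bounded solution of
\begin{equation}\label{eq}
u_t-\Delta u+\partial_xF(u)=0\ \text{ in }(0,\infty)\times\R^N,\qquad u(0)=u_0,\qquad F(u)=|u|^{q-1}u,\quad q>1.
\end{equation}
Here $N\ge1$, and points are written $z=(x,y)\in\R\times\R^n$, with $n:=N-1$. The datum may change sign. Our only standing assumption is the size condition
\begin{equation}\label{size}
|u_0(z)|\le\kappa(1+|z|)^{-\gamma},\qquad0<\gamma\le N .
\end{equation}

\subsection{Precedents}
Integrable data were treated by Escobedo, V\'azquez and Zuazua \cite{EZ,EVZ1,EVZ2} and by Carpio \cite{Ca}. According as $q$ is larger than, equal to or smaller than $1+\frac1N$, the limit is a source-type solution of the heat equation, of \eqref{eq}, or of the reduced equation
\begin{equation}\label{red}
u_t-\Delta_yu+\partial_xF(u)=0 .
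\end{equation}
For non-integrable power tails, see \cite{He} in the absence of convection and \cite{Dix,GMP1,GMP2} for Burgers' equation.

The closest work is that of De Nitti, Ignat and Quir\'os \cite{DIQ}. They take $N=1$ and assume that $|x|^\gamma u_0(x)\to k_\pm$ as $x\to\pm\infty$. For $\gamma<1$ they prove convergence to a self-similar solution in $L^{1/\gamma,\infty}$ and in $L^p$, with three regimes separated by $q=1+\frac1\gamma$ \cite[Theorem 1.1]{DIQ}. For $\gamma=1$ they find a heat kernel or an N-wave of mass proportional to $(k_++k_-)\log t$ \cite[Theorem 1.3]{DIQ}. They leave open the decay rate when $k_++k_-=0$.

In several dimensions the question was raised in \cite{EIQ1}, for nonlocal diffusions. The results we know of concern self-similar solutions for $q=1+\frac1\gamma$. Small ones come from a fixed point argument \cite{Ka}. Large ones were recently constructed by Zheng, Pilarczyk, Karch and Cannone \cite{ZPKC}, with the restriction $q<\frac N{N-2}$ if $N\ge3$.

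\subsection{Heuristics and scope of the results}
Let
\[
\beta:=\frac1{1+(q-1)\gamma},\qquad\theta:=\max\{\tfrac12,\beta\}.
\]
By time $t$, diffusion has modified a tail $|z|^{-\gamma}$ up to distance $t^{1/2}$, and convection up to distance $t^\beta$. Convection thus prevails when $q<1+\frac1\gamma$, as it does on the line.

A new effect appears if, in addition, $\gamma>1$, which requires $N\ge2$. Each line parallel to the $x$ axis then carries a finite mass $m(y)\sim|y|^{1-\gamma}$. Convection turns it into the N-wave $\cN_{m(y)}$, where
\[
\cN_M(t,x):=\operatorname{sgn}(M)\Big(\frac x{qt}\Big)^{\frac1{q-1}}\quad\text{for }0<x<q\Big(\frac{|M|}{q-1}\Big)^{\frac{q-1}q}t^{\frac1q},
\]
and $\cN_M=0$ elsewhere. These waves become unbounded as $y\to0$. Their $p$-th power is integrable near the axis only if $p<p_*$, where
\[
p_*:=1+q\,\frac{N-\gamma}{\gamma-1}\quad\text{if }\gamma>1,\qquad p_*:=\infty\quad\text{if }\gamma\le1 .
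\]
Transversal diffusion removes the singularity in the tube $|y|\lesssim t^{1/2}$. We should therefore expect the $L^p$ norm to see the region $|z|\sim t^\beta$ if $p<p_*$, the tube if $p>p_*$, and all the intermediate scales if $p=p_*$.

We prove that this picture is correct. In doing so we replace the pointwise hypothesis of \cite{DIQ} by conditions that are necessary and sufficient. Theorems \ref{T1} and \ref{T3} contain Theorems 1.1 and 1.3 of \cite{DIQ}, and they are stronger already for $N=1$.

\subsection{Main results}
We write $G_t$ for the heat kernel in $\R^N$ and $H_t:=e^{t\Delta_y}$. If $N=1$, then $H_t$ is the identity and integrals in $y$ are omitted.

For $\gamma<N$, let $U_0$ be any function that is homogeneous of degree $-\gamma$ and bounded on the unit sphere. Let $U$ be the solution with datum $U_0$, constructed in Section \ref{S2}, of
\begin{enumerate}
\item[(a)] the heat equation, if $q>1+\frac1\gamma$;
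\item[(b)] equation \eqref{eq}, if $q=1+\frac1\gamma$;
\item[(c)] the conservation law $U_t+\partial_xF(U)=0$, in the entropy sense, if $q<1+\frac1\gamma$.
\end{enumerate}
It has the form $U(t,z)=t^{-\gamma\theta}U(1,zt^{-\theta})$.

\begin{theorem}\label{T1}
Assume \eqref{size} with $\gamma<N$. Let $p\in(\frac N\gamma,\infty]$ in cases \textup{(a)} and \textup{(b)}, and $p\in(\frac N\gamma,p_*)$ in case \textup{(c)}. Then $\|u(t)\|_p\le Ct^{-\theta(\gamma-N/p)}$. This bound also holds for $p=\infty$ in case \textup{(c)} if $\gamma<1$. Moreover:
\begin{enumerate}
\item[(i)] $t^{\theta(\gamma-N/p)}\|u(t)-U(t)\|_p\to0$ as $t\to\infty$ if and only if, for all $r\in\R$ and $R>0$,
\begin{equation}\label{H1}
\lim_{t\to\infty}t^{-\theta(N-\gamma)}\int_{|y|<Rt^\theta}\Big|\int_0^{rt^\theta}H_t(u_0-U_0)\,dx\Big|\,dy=0 ;
\end{equation}
\item[(ii)] $\|u(t)-U(t)\|_{L^{N/\gamma,\infty}}\to0$ as $t\to\infty$ if and only if
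\begin{equation}\label{H2}
\lim_{r\to\infty}\ \limsup_{R\to\infty}\ R^{\gamma-N}\int_{|z|<R}|G_r*u_0-U_0|\,dz=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Both conditions are linear. Both hold if $\int_{|z|<R}|u_0-U_0|=o(R^{N-\gamma})$, and in particular if $|z|^\gamma(u_0-U_0)\to0$ at infinity. For $N=1$, condition \eqref{H1} reads
\[
\int_0^{\pm R}(u_0-U_0)\,dx=o(R^{1-\gamma}).
\]
For instance, $(1+|x|)^{-\gamma}(1+\sin x)$ satisfies both conditions with $U_0=|x|^{-\gamma}$, while $(1+|x|)^{-\gamma}(1+\sin\sqrt{|x|})$ satisfies only the first. The theorem also holds for the even flux $|u|^q$ (Remark \ref{Reven}). In case (b) it yields, for every $q>1+\frac1N$, large self-similar solutions which are unique (Remark \ref{Runique}), and it identifies their basins of attraction among the data \eqref{size}.

Our second theorem describes what happens for $p\ge p_*$. We denote by $W[m]$ the solution of \eqref{red} with datum $\delta_0(x)\otimes m(y)$; its existence and uniqueness are proved in Section \ref{S4}.

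\begin{theorem}\label{T2}
Assume \eqref{size} with $1<\gamma<N$, and let $q<1+\frac1\gamma$. Set
\[
m_0:=\int_\R u_0\,dx,\qquad m:=\int_\R U_0\,dx,\qquad a:=\frac{\gamma+1}{2q},\qquad b:=1-(q-1)a .
\]
Then $\|u(t)\|_\infty\le Ct^{-a}$ and $W[m](t,x,y)=t^{-a}W[m](1,xt^{-b},yt^{-1/2})$. Moreover:
\begin{enumerate}
\item[(i)] for $p_*<p<\infty$ we have $t^{a-(b+n/2)/p}\|u(t)-W[m](t)\|_p\to0$ if and only if
\begin{equation}\label{H3}
\lambda^{\gamma-1}m_0(\lambda\,\cdot)\to m\quad\text{in }\mathcal D'(\R^n)\text{ as }\lambda\to\infty ,
\end{equation}
and this condition follows from \eqref{H1};
\item[(ii)] if \eqref{H1} holds and $V(t,x,y):=\cN_{m(y)}(t,x)\one_{\{t^{1/2}<|y|<t^\beta\}}$, then
\[
\|u(t)-V(t)\|_{p_*}^{p_*}=o\big(t^{-\frac{N-\gamma}{\gamma-1}}\log t\big),\qquad\|V(t)\|_{p_*}^{p_*}=C_m\,t^{-\frac{N-\gamma}{\gamma-1}}\log t ,
\]
where $C_m>0$ unless $m=0$.
\end{enumerate}
\end{theorem}

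If $m\ne0$, these rates are slower than $t^{-\theta(\gamma-N/p)}$. The bound $p<p_*$ in Theorem \ref{T1} is therefore sharp.

We turn to $\gamma=N$. Let $R(t):=t^{1/q}$ if $N=1$ and $q<2$, and $R(t):=t^{1/2}$ otherwise. Put
\[
M(t):=\int_{|z|<R(t)}u_0\,dz,\qquad
\cU_M(t):=\begin{cases}MG_t,&q>1+\frac1N,\\ W[M\delta_0](t),&q\le1+\frac1N .\end{cases}
\]
For $N=1$ the function $W[M\delta_0]$ is the N-wave $\cN_M$.

\begin{theorem}\label{T3}
Assume \eqref{size} with $\gamma=N$. Let $X=L^{1,\infty}(\R^N)$, or $X=L^p(\R^N)$ with $1<p\le\infty$. Then, for $t\ge2$,
\begin{equation}\label{T3a}
\|u(t)\|_X\le C\,\|\cU_{1+|M(t)|}(t)\|_X .
\end{equation}
Except when $X=L^\infty$ and $q\le1+\frac1N$, for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{T3b}
\|u(t)-\cU_{M(t)}(t)\|_X\le\eta\,\|\cU_{M(t)}(t)\|_X+C_\eta\|\cU_1(t)\|_X\qquad\text{for }t\ge2 .
\end{equation}
\end{theorem}

Thus $\cU_{M(t)}$ is the profile along any sequence of times with $|M(t)|\to\infty$, however slowly this happens and even if $M(t)$ keeps changing sign. Under the hypothesis of \cite{DIQ} we have $M(t)=(k_++k_-)\log R(t)+o(\log t)$, and we recover their result. We also obtain the decay rate in the case that they left open.

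\begin{cor}\label{C4}
Let $N=1$, $u_0\in L^\infty(\R)$ and $|x|u_0(x)\to k_\pm$ as $x\to\pm\infty$, with $(k_+,k_-)\ne(0,0)$. For large $t$, $\|u(t)\|_\infty$ lies between two positive multiples of
\[
\frac{1+|M(t)|}{t^{1/2}}\quad\text{if }q>2,\qquad\Big(\frac{1+|M(t)|}t\Big)^{1/q}\quad\text{if }q\le2 .
\]
\end{cor}

Three points are not settled here. We do not describe the viscous layers around the shocks, which would be needed for $p=\infty$ in the convective regime. We give no necessary condition for $p=p_*$. For $\gamma=N$ and bounded $M(t)$, we obtain a decay rate but no profile.

\subsection{Strategy}
We rescale, as in \cite{EVZ1,DIQ}, and we borrow from \cite{DIQ} the use of level sets and of an exponentially weighted $L^1$ norm. We do not need their one-sided estimates or their far-field barriers.

\noindent\emph{Decay.} A maximum principle bounds $t|u|^q$ by the mass on the line through the point (Lemma \ref{Llevel}). It is a variant of the Bernstein estimates for viscous Hamilton--Jacobi equations \cite{BL,GGK}.

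\noindent\emph{Compactness.} An interaction identity, like the one used by Golse and Perthame \cite{GP}, gives regularity in $x$ uniformly in the viscosities and for solutions of any sign. It lets us pass from weak convergence of the data to strong convergence of the solutions.

\noindent\emph{Measure data.} We prove uniqueness and stability for \eqref{red} with data $\delta_0\otimes m$, where $m$ is a signed measure. The proof builds on the arguments of \cite{LP,EVZ2,Ca,EIQ2} for Dirac masses.

\noindent\emph{The case $\gamma=N$.} The part of the datum outside the ball of radius $R(t)$ contributes $O(1)$ in $L^{1,\infty}$. The rest is handled by rescaling at times when the error is largest.

\subsection{Organization of the paper}
Sections \ref{S2} and \ref{S3} contain the well-posedness theory and the estimates, and Section \ref{S4} deals with measure data. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}. Theorem \ref{T3} and Corollary \ref{C4} are proved in Section \ref{S6}.

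\section{Function spaces and well-posedness}\label{S2}

\subsection{Function spaces}
We write $\|g\|_{p,\infty}:=\sup_{k>0}k|\{|g|>k\}|^{1/p}$. The layer cake formula gives two facts. First, $\|g\|_r^r\le C\|g\|_{p,\infty}^p\|g\|_\infty^{r-p}$ for $p<r<\infty$. Second, a family that is bounded in $L^{p_0,\infty}\cap L^{p_1}$ and converges in measure on $\R^N$ converges in $L^p$ for $p_0<p<p_1$.

We use the weights $\omega:=\exp(-\sqrt{1+|z|^2})$ and $\rho:=\exp(-\sqrt{1+|y|^2})$. The norms of $L^1_\omega$ and $L^1_\rho$ are $\|g\|_\omega:=\int|g|\omega$ and $\|g\|_\rho:=\int|g|\rho$. The operators $H_t$, $t\le1$, are uniformly bounded on $L^1_\rho$. We call $\int_\R g\,dx$ the \emph{marginal} of $g$, and we write $g^K$ for the truncation of $g$ at the levels $\pm K$.

\subsection{Well-posedness}
All our rescalings lead to equations of the form
\begin{equation}\label{E}
u_t+c\,\partial_xF(u)=\Delta_\pi u:=\eps u_{xx}+\nu\Delta_yu,\qquad\pi=(c,\eps,\nu)\in[0,1]^3 .
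\end{equation}
We use the following known facts \cite{Kr,CP,CK}. For $f\in L^1\cap L^\infty$, equation \eqref{E} has a unique bounded entropy solution $S^\pi_tf\in C([0,\infty);L^1)$ with datum $f$, which is classical if $\eps\nu>0$. The maps $S^\pi_t$ form a semigroup of order-preserving $L^1$ contractions, and they do not increase the $L^\infty$ norm. Finally, $(\pi,t)\mapsto S_t^\pi f$ is continuous with values in $L^1$. This last fact is the continuous dependence estimate of \cite{CK} when $f\in BV$, and it follows by density in general. It allows us to assume $\eps\nu>0$ and $f\in C_c^\infty$ when proving inequalities.

\begin{lemma}
Let $u_i=S^\pi f_i$, $v=u_1-u_2$, $v_0=f_1-f_2$ and $D(t):=c\int_0^t\max_i\|u_i(s)\|_\infty^{q-1}ds$. For $0\le\phi\in C^2_b(\R^N)$,
\begin{gather}
\int|v(t)|\phi\le\int|v_0|\phi+\big(qD(t)\|\phi_x\|_\infty+t\|\Delta_\pi\phi\|_\infty\big)\|v_0\|_1,\label{K1}\\
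\|v(t)\|_\omega\le e^{C(t+D(t))}\|v_0\|_\omega,\label{K2}\\
\int_\R|v(t)|\,dx\le H_{\nu t}\int_\R|v_0|\,dx,\qquad\int_\R u_i(t)\,dx=H_{\nu t}\int_\R f_i\,dx,\label{K3}\\
\sup_x\int_{-\infty}^xv(t)\le H_{\nu t}\,\sup_x\int_{-\infty}^xv_0 .\label{K4}
\end{gather}
\end{lemma}

\begin{proof}
Kato's inequality reads $|v|_t+c\,\partial_x\big(\operatorname{sgn}(v)(F(u_1)-F(u_2))\big)\le\Delta_\pi|v|$. Testing it with $\phi$ gives \eqref{K1}, and testing it with $\omega$ gives \eqref{K2}. Integrating it, and the equation, in $x$ gives \eqref{K3}. The primitive $w=\int_{-\infty}^xv$ solves $w_t+Bw_x=\Delta_\pi w$, with the bounded drift $B=c(F(u_1)-F(u_2))/(u_1-u_2)$. The right-hand side of \eqref{K4} solves the same equation, so \eqref{K4} follows from the maximum principle.
\end{proof}

Let $Q_{X,Y}:=\{|x|<X,\ |y|<Y\}$, where $Y=\infty$ is allowed. A cut-off function in \eqref{K1} gives
\begin{equation}\label{tail}
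\int_{Q_{2X,2Y}^c}|v(t)|\le\int_{Q_{X,Y}^c}|v_0|+C\Big(\frac{D(t)}X+\frac t{X^2}+\frac t{Y^2}\Big)\|v_0\|_1 .
\end{equation}
Applying \eqref{K2} to $f_1^K,f_2^K$ and using the $L^1$ contraction, we get for every $K>0$
\begin{equation}\label{stab}
\|v(t)\|_\omega\le\sum_{i=1,2}\|(|f_i|-K)_+\|_1+e^{C_Kt}\|v_0\|_\omega .
\end{equation}

Now let $f\in L^1+L^\infty$. By \eqref{stab}, $S^\pi_t(f^j\one_{\{|z|<j\}})$ converges in $L^1_\omega$ as $j\to\infty$, uniformly in $\pi$ and locally uniformly in $t$. We call the limit $S^\pi_tf$. Any other approximation of $f$ dominated by $|f|$ gives the same limit, so the construction commutes with changes of scale. The map $(\pi,t)\mapsto S^\pi_tf\in L^1_\omega$ is continuous. The semigroup, order and contraction properties and \eqref{K1}--\eqref{stab} extend to these data, whenever the right-hand sides are finite.

For $\pi=(1,0,0)$ the construction amounts to solving the one-dimensional conservation law on each line. For $\pi=(1,1,1)$ and bounded $f$ it gives the unique bounded solution of \eqref{eq}. If $\eps=\nu=1$, Duhamel's formula shows that a bound for $u$ on $[\frac12,1]\times\R^N$ implies a H\"older bound for $u(1)$, uniformly in $c$.

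\section{Parabolic and hyperbolic estimates}\label{S3}

\subsection{Decay}
\begin{lemma}\label{Llevel}
Let $f\in L^1+L^\infty$, $u=S^\pi f$, $k\ge0$ and $\mu_k(y):=\int_\R(|f|-k)_+\,dx$. Then:
\begin{enumerate}
\item[(a)] $\int_\R(|u(t)|-k)_+\,dx\le H_{\nu t}\mu_k$;
\item[(b)] if $c=1$, then $|u(t,x,y)|\le2k+C\big(t^{-1}H_{\nu t}\mu_k(y)\big)^{1/q}$;
\item[(c)] if $\eps=\nu=1$, then $\|u(t)\|_\infty\le k+Ct^{-N/2}\|(|f|-k)_+\|_1$.
\end{enumerate}
The constant $C$ depends only on $N$ and $q$.
\end{lemma}

\begin{proof}
Let $k+w$ be the solution with datum $k+w_0$, where $w_0:=(|f|-k)_+$. Then $w\ge0$, and $|u|\le k+w$ because $F$ is odd. By approximation we may assume that $k>0$, $\eps\nu>0$ and $0\le w_0\in C_c^\infty$. The function $w$ solves a viscous conservation law with flux $c(F(k+w)-F(k))$, and its marginal is $H_{\nu t}\mu_k$. This gives (a). Part (c) is the $L^1$--$L^\infty$ estimate for $w$, whose constant does not depend on the flux \cite{CL}.

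For (b), let $v:=\int_{-\infty}^xw$ and $\mathcal L:=\partial_t+F'(k+w)\partial_x-\Delta_\pi$. Then
\[
\mathcal Lw=0,\qquad\mathcal Lv=\Phi(w),\qquad\Phi(s):=sF'(k+s)-F(k+s)+F(k).
\]
The derivative $\Phi'(s)=q(q-1)s(k+s)^{q-2}$ is increasing for $s\ge0$. Hence $\mathcal L\Phi(w)\le0$, and so $\mathcal L(t\Phi(w)-v)\le0$. The maximum principle gives $t\Phi(w)\le v\le H_{\nu t}\mu_k$. Since $s^q\le C\Phi(s)$ for $s\ge k$, part (b) follows.
\end{proof}

\begin{proposition}\label{Pdecay}
Let $\gamma<N$, $|f|\le\kappa|z|^{-\gamma}$ and $u=S^\pi f$. The following hold uniformly in $f$ and $\pi$.
\begin{enumerate}
\item[(a)] $\|(|u(t)|-k)_+\|_1\le Ck^{1-N/\gamma}$ and $\|u(t)\|_{N/\gamma,\infty}\le C$.
\item[(b)] For $t\ge\frac12$ we have $\|u(t)\|_p\le C$ if $\eps=\nu=1$ and $\frac N\gamma<p\le\infty$. The same bound holds if $c=1$ and $\frac N\gamma<p<p_*$, and also for $p=\infty$ if $c=1$ and $\gamma<1$.
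\item[(c)] For each $k>0$, $\sup_{t\le1}|\{|z|>R:|u(t)|>k\}|\to0$ as $R\to\infty$.
\item[(d)] If $c=1$ and $\gamma>1$, then $\int_\R|u(t)|\,dx$ and $t\sup_x|u(t)|^q$ are bounded by $C(\sqrt{\nu t}+|y|)^{1-\gamma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{Llevel}(a). Part (d) is Lemma \ref{Llevel}(a),(b) with $k=0$, since $\mu_0\le C|y|^{1-\gamma}$ and $\gamma-1<n$.

If $\eps=\nu=1$, part (b) follows from (a) and Lemma \ref{Llevel}(c) with $k=1$. Let $c=1$. On the set $\{|u|>3\}$ we have $|u|\le C(H_{\nu t}\mu_1)^{1/q}$ and $|u|\le\frac32(|u|-1)$. Therefore
\[
\int_{\{|u(t)|>3\}}|u(t)|^p\le C\int(H_{\nu t}\mu_1)^s\,dy\le C\int\mu_1^s\,dy,\qquad s:=\frac{p+q-1}q .
\]
The function $\mu_1$ has bounded support. It is $O(1)$, $O(1+|\log|y||)$ or $O(|y|^{1-\gamma})$, according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. In the last case, $(\gamma-1)s<n$ is equivalent to $p<p_*$. The set $\{|u|\le3\}$ is controlled by (a), and (b) follows.

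For (c), take $K>k$ and write
\[
(|u|-k)_+\le|u-S^\pi f^K|+|S^\pi f^K-S^\pi f^k| .
\]
The first term has $L^1$ norm at most $CK^{1-N/\gamma}$. The second is initially supported in a fixed ball, and \eqref{tail} applies to it with $D(t)\le K^{q-1}$.
\end{proof}

\subsection{Compactness}
Write $|\nabla u|_\pi^2:=\eps u_x^2+\nu|\nabla_yu|^2$. The energy inequality for $u=S^\pi f$ is
\begin{equation}\label{energy}
\int_0^\infty\!\!\int|\nabla u|_\pi^2\le\tfrac12\|f\|_2^2 .
\end{equation}
It gives no information in $x$ as $\eps\to0$. The next lemma does. Let
\[
\Gamma(r,s):=\frac12\int_s^r\!\!\int_s^r\big(F'(\xi)-F'(\eta)\big)(\xi^2-\eta^2)\,d\xi\,d\eta .
\]
This function is continuous. It is positive for $r\ne s$, because $F'(\xi)$ increases strictly with $|\xi|$.

\begin{lemma}\label{Lreg}
Let $c=1$, $f\in L^1\cap L^\infty$ and $u=S^\pi f$. For $h>0$,
\[
\int_0^\infty\!\!\int\Gamma\big(u(t,x+h,y),u(t,x,y)\big)\,dz\,dt\le Ch\|f\|_\infty^2\|f\|_2^2 .
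\]
\end{lemma}

\begin{proof}
Write $[g]:=g(x+h,y)-g(x,y)$. Let $e:=u^3/3$, $Q:=\int_0^u\xi^2F'(\xi)\,d\xi$ and $w:=\int_x^{x+h}u$. The integrand in the statement equals $[u][Q]-[F(u)][e]$, and
\[
w_x=[u],\qquad w_t+[F(u)]=\Delta_\pi w,\qquad e_t+Q_x=\Delta_\pi e-2u|\nabla u|_\pi^2 .
\]
Integration by parts gives
\[
\int\big([u][Q]-[F(u)][e]\big)=\frac d{dt}\int w[e]+2\int\langle\nabla w,\nabla[e]\rangle_\pi+2\int w\big[u|\nabla u|^2_\pi\big].
\]
Let $K:=\|f\|_\infty$. We have $|w|\le Kh$, $\|w\|_2\le h\|f\|_2$ and $\|[e]\|_2\le K^2\|f\|_2$. The $L^2$ norms of $|\nabla w|_\pi$ and $|\nabla[e]|_\pi$ are at most $h$ and $2K^2$ times that of $|\nabla u|_\pi$, respectively. We integrate in time and use \eqref{energy}.
\end{proof}

\begin{cor}\label{Ccomp}
Let $(f_j)$ be bounded in $L^1\cap L^\infty$ and tight. Let $u_j=S^{\pi_j}f_j$, where $c_j=1$ or $\eps_j=1$. For each $t>0$ the sequence $u_j(t)$ is tight and equicontinuous in $L^1$ under translations in $x$. If $\nu_j=1$ for all $j$, it is relatively compact in $L^1$.
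\end{cor}

\begin{proof}
Tightness, uniformly on $[0,t]$, follows from \eqref{tail}. The $L^1$ distance between $u_j(s)$ and any of its translates does not increase with $s$. It is thus enough to estimate this distance after integrating over $0<s<t$, and on a fixed ball. For translations in $x$ with $c_j=1$ we use Lemma \ref{Lreg}, together with the inequality $|r-s|\le\delta+C_\delta\Gamma(r,s)$, valid on bounded sets for each $\delta>0$. In the other cases we use \eqref{energy}.
\end{proof}

\section{Uniqueness for measure initial data}\label{S4}

Let $T_t:=S_t^{(1,0,1)}$ be the semigroup of \eqref{red}. Fix $d\in[0,n]$, put
\[
a:=\frac{d+2}{2q},\qquad b:=1-(q-1)a,
\]
and assume that $b>0$. We call a family of nonnegative measures $\mu$ on $\R^n$ \emph{admissible} if it has bounded masses, is tight, and satisfies $\|H_t\mu\|_\infty\le Ct^{-d/2}$ uniformly. The last condition is automatic when $d=n$. For $N=1$ these measures are just numbers.

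\begin{definition}
A \emph{source solution with marginal $m$} is a function $u\in C((0,\infty);L^1)$ such that $u(t)=T_{t-s}u(s)$ for $0<s<t$ and, for some admissible $\mu$ and every $h>0$,
\[
\int_\R u(t)\,dx=H_tm,\qquad\int_\R|u(t)|\,dx\le H_t\mu,\qquad\lim_{t\downarrow0}\int_{|x|>h}|u(t)|=0 .
\]
\end{definition}

\begin{theorem}\label{Tsource}
Let $m$ be a signed measure such that $|m|$ is admissible. There is exactly one source solution $W[m]$ with marginal $m$. Moreover, let $\eps_j\to0$, and let $f_j\in L^1$ satisfy the following:
\begin{itemize}
\item the family $\mu_j:=\int_\R|f_j|\,dx$ is admissible;
\item $\int_{|x|>h}|f_j|\to0$ for every $h>0$;
\item the marginals of $f_j$ converge weakly to $m$.
\end{itemize}
Then $S_t^{(1,\eps_j,1)}f_j\to W[m](t)$ in $L^1$, locally uniformly in $t>0$.
\end{theorem}

For $d=n$ the condition $b>0$ means $(N-1)q<N+1$. Thus the theorem also provides source-type solutions of \eqref{red} for $N=2$ and $2<q<3$, a range left open in \cite{EIQ2}.

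\begin{proof}
\emph{Step 1: compactness.} Let $u_j(t):=S_t^{(1,\eps_j,1)}f_j$. By Lemma \ref{Llevel}(b), $\|u_j(t)\|_\infty\le Ct^{-a}$. Hence \eqref{tail}, with $f_2=0$ and $D(t)\le Ct^b$, gives
\[
\int_{|x|>2h}|u_j(t)|\le\int_{|x|>h}|f_j|+C\Big(\frac{t^b}h+\frac t{h^2}\Big).
\]
Together with \eqref{K3}, this shows that $u_j(t/2)$ is tight. By Corollary \ref{Ccomp}, $u_j(t)$ is relatively compact for each $t>0$. We extract a subsequence along which $\mu_j$ converges weakly and $u_j(1/i)$ converges for every integer $i\ge1$. By contraction and continuity in $\pi$, it converges locally uniformly in $t>0$. The limit is a source solution with marginal $m$, by \eqref{K3} and the last inequality.

The choice $f_j=j\one_{(0,1/j)}(x)H_{1/j}m$, $\eps_j=0$, proves existence. It remains to prove uniqueness.

\emph{Step 2: nonnegative solutions.} We follow \cite{EVZ2}. Let $u_1,u_2\ge0$ be source solutions with the same marginal, and let $h,s>0$. Define
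\[
g_i:=\Big(u_i(s)+\frac1{2h}\int_{|x'|>h}u_i(s)\,dx'\Big)\one_{\{|x|<h\}} .
\]
Then $\|g_i-u_i(s)\|_1\to0$ as $s\downarrow0$. The functions $g_i$ are nonnegative, are supported in $\{|x|\le h\}$, and have the same marginal. Hence $\int_{-\infty}^{x-2h}g_1\le\int_{-\infty}^xg_2$, and by \eqref{K4} the same inequality holds for $T_tg_1$ and $T_tg_2$. Letting $s\downarrow0$ and then $h\downarrow0$, we get $\int_{-\infty}^xu_1(t)\le\int_{-\infty}^xu_2(t)$. By symmetry, $u_1=u_2$.

Thus each admissible $\mu\ge0$ has a unique nonnegative source solution $W[\mu]$. By Step 1, it is the limit for every nonnegative sequence of data as in the statement. In particular, it is nondecreasing in $\mu$.

\emph{Step 3: general solutions.} As in \cite{Ca,EIQ2}, we consider the positive and negative parts $u_\pm$ separately. Let $u$ be a source solution with marginal $m$, and let
\[
\Lambda:=\sup_{t>0}\|u(t)\|_1=\lim_{t\downarrow0}\|u(t)\|_1 .
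\]
Along some sequence $s_j\downarrow0$, the marginals of $u_\pm(s_j)$ converge to admissible measures $\mu^\pm$. By tightness, $\mu^+-\mu^-=m$ and $(\mu^++\mu^-)(\R^n)=\Lambda$. Since $F$ is odd,
\[
-T_tu_-(s_j)\le u(t+s_j)\le T_tu_+(s_j).
\]
Steps 1 and 2, applied to the data $u_\pm(s_j)$, give $u_\pm\le W[\mu^\pm]$. Consequently
\[
|u|\le\max\{W[\mu^+],W[\mu^-]\}\le W[\mu^+\vee\mu^-].
\]
Integrating, we get $\Lambda\le(\mu^+\vee\mu^-)(\R^n)=\Lambda-(\mu^+\wedge\mu^-)(\R^n)$. So $\mu^+$ and $\mu^-$ are mutually singular, and they are the Jordan components $m^\pm$ of $m$. It follows that
\[
\big\|u(t)-W[m^+](t)+W[m^-](t)\big\|_1\le\sum_\pm\int\big(W[m^\pm](t)-u_\pm(t)\big)=\Lambda-\|u(t)\|_1 ,
\]
which tends to $0$ as $t\downarrow0$. Two source solutions with marginal $m$ therefore have $L^1$ distance tending to $0$ as $t\downarrow0$. By contraction, they coincide.
\end{proof}

\begin{remark}\label{Rinf}
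By \eqref{K3}, $\int_\R|W[m_1](t)-W[m_2](t)|\,dx\le H_t|m_1-m_2|$. If $0<d<n$ and $|m|\le C|y|^{-d}$, we can therefore define $W[m](t)$ as the limit in $L^1_\rho$ of $W[\chi_Rm](t)$, where $\chi_R(y)=\chi(y/R)$ are smooth cut-off functions. Again by \eqref{K3}, the convergence in Theorem \ref{Tsource} then holds in $L^1_\rho$, provided that $\mu_j\le C|y|^{-d}$, that $\int_{|x|>h}|f_j|\rho\to0$ for all $h>0$, and that the marginals converge to $m$ in $\mathcal D'$.

By uniqueness, $W$ commutes with the scalings of \eqref{red}. In particular, $W[m](t,x,y)=t^{-a}W[m](1,xt^{-b},yt^{-1/2})$ if $m$ is homogeneous of degree $-d$.
\end{remark}

\section{The case \texorpdfstring{$\gamma\in(0,N)$}{gamma<N}: proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

We may assume that $|U_0|\le\kappa|z|^{-\gamma}$. For $\lambda\ge1$, the function $u_\lambda(t,z):=\lambda^\gamma u(\lambda^{1/\theta}t,\lambda z)$ solves \eqref{E} with
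\[
\pi_\lambda=(c_\lambda,\eps_\lambda,\eps_\lambda),\qquad c_\lambda:=\lambda^{1/\theta-1/\beta},\qquad\eps_\lambda:=\lambda^{1/\theta-2},
\]
and $|u_\lambda(0)|\le\kappa|z|^{-\gamma}$. As $\lambda\to\infty$, $\pi_\lambda$ tends to $\pi_\infty=(0,1,1)$, $(1,1,1)$ or $(1,0,0)$ in cases (a), (b) and (c), respectively. By definition, $U(t):=S_t^{\pi_\infty}U_0$. It is self-similar, because $U_0$ and the limit equation are invariant under the scaling. For $N=1$ it is the limit found in \cite{DIQ}, by their Theorem 4.4.

The decay estimates in Theorems \ref{T1} and \ref{T2} follow from Proposition \ref{Pdecay}(b), applied to $u_\lambda$, and from Proposition \ref{Pdecay}(d).

\subsection{Local convergence}
For a bounded interval $I$, or a finite union of them, let $g_\lambda^I(y):=\int_I(u_\lambda(0)-U_0)\,dx$. With $\lambda=t^\theta$, condition \eqref{H1} says that $H_{\eps_\lambda}g^I_\lambda\to0$ in $L^1_\loc(\R^n)$ for every $I$. Replacing $\lambda$ by $s^\theta\lambda$, we see that it is equivalent to
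\begin{equation}\label{H1'}
H_{s\eps_\lambda}g_\lambda^I\to0\quad\text{in }L^1_\loc(\R^n)\quad\text{for all $I$ and all }s>0 .
\end{equation}

\begin{proposition}\label{Ploc}
Condition \eqref{H1} holds if and only if $u_\lambda(1)\to U(1)$ in $L^1_\loc$. If it holds and $\gamma>1$, the convergence also takes place in $L^1_\rho$.
\end{proposition}

\begin{proof}
\emph{Sufficiency.} Let $E:=\{x:\delta<|x|<1/\delta\}$. Take $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ for $|y|<1/\delta$. Set
\[
u^1:=S^{\pi_\lambda}(\one_E\chi\,u_\lambda(0)),\qquad u^2:=S^{\pi_\lambda}(\one_E\chi\,U_0).
\]
By \eqref{stab}, the cut-off changes the solutions by an amount in $L^1_\omega$ that tends to $0$ with $\delta$, uniformly in $\lambda$. If $\gamma>1$, then $|z|^{-\gamma}\in L^1_\rho$, and the same is true in $L^1_\rho$ by \eqref{K3}. Also $u^2(1)\to S_1^{\pi_\infty}(\one_E\chi U_0)$ in $L^1$. It is thus enough to show that $\|u^1(1)-u^2(1)\|_1\to0$ for fixed $\delta$. In the rest of this part, constants may depend on $\delta$.

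Let $w:=\int_{-\infty}^x(u^1-u^2)$, and write $\|w\|_*:=\int\sup_x|w|\,dy$. We have $w(0)=\chi g$, where $g(x,y):=g_\lambda^{E\cap(-\infty,x)}(y)$. The function $g$ is bounded and Lipschitz in $x$, uniformly in $\lambda$, and it is locally constant in $x$ for $|x|>1/\delta$. Hence \eqref{H1'} gives $\|\chi H_{s\eps_\lambda}g\|_*\to0$ for each $s\in(0,1)$. Moreover
\[
\|H_{s\eps_\lambda}(\chi g)-\chi H_{s\eps_\lambda}g\|_*\le C\sqrt s\,\|g\|_\infty\|\nabla\chi\|_1 .
\]
Next, $w_t-\eps_\lambda\Delta w=-c_\lambda(F(u^1)-F(u^2))$. By comparison with solutions independent of $x$, we have $|u^i(t)|\le CH_{t\eps_\lambda}\chi$. Duhamel's formula therefore gives
\[
\|w(s)\|_*\le\|H_{s\eps_\lambda}w(0)\|_*+Cs,\qquad\text{and so}\qquad\limsup_{\lambda\to\infty}\|w(s)\|_*\le C\sqrt s .
\]
By \eqref{K4}, $\|w(1)\|_*\le\|w(s)\|_*$. Since $s$ is arbitrary, $\|w(1)\|_*\to0$. So, for each $h>0$, the averages $\frac1h\int_x^{x+h}(u^1-u^2)(1)$ tend to $0$ in $L^1_\loc$. Corollary \ref{Ccomp} now gives $\|u^1(1)-u^2(1)\|_1\to0$.

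\emph{Necessity.} By scaling and Proposition \ref{Pdecay}(a), $u_\lambda(s)\to U(s)$ in $L^1_\omega$ for every $s>0$. Let $\psi\in C_c^\infty(\R)$ and $Pf:=\int_\R\psi f\,dx$. Let $|f|\le\kappa|z|^{-\gamma}$ and $s\le1$. Replacing $f$ by $f^K$ and testing the equation with $\psi$, we find
\[
\|PS_s^\pi f-H_{\nu s}Pf\|_\rho\le CK^{1-N/\gamma}+C_Ks .
\]
The left-hand side is thus bounded by a function $\sigma(s)$ that does not depend on $f$ or $\pi$ and tends to $0$ with $s$. Since $H_{\eps_\lambda}=H_{(1-s)\eps_\lambda}H_{s\eps_\lambda}$, it follows that
\[
\|H_{\eps_\lambda}P(u_\lambda(0)-U_0)\|_\rho\le C\sigma(s)+C\|u_\lambda(s)-S_s^{\pi_\lambda}U_0\|_\omega .
\]
The last term tends to $0$ as $\lambda\to\infty$. We then let $s\downarrow0$. Finally, the bound $|u_\lambda(0)-U_0|\le2\kappa|z|^{-\gamma}$ allows us to replace $\psi$ by $\one_I$. This gives \eqref{H1}.
\end{proof}

\subsection{Convergence in the norm of the datum}
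\begin{proof}[Proof of Theorem \ref{T1}]
(i) For $\lambda=t^\theta$ we have
\[
t^{\theta(\gamma-N/p)}\|u(t)-U(t)\|_p=\|u_\lambda(1)-U(1)\|_p .
\]
Suppose that $u_\lambda(1)\to U(1)$ in $L^1_\loc$. By Proposition \ref{Pdecay}(c), the convergence holds in measure on $\R^N$. By Proposition \ref{Pdecay}(a),(b), it holds in $L^p$ for every finite $p$ in the stated range. In cases (a) and (b), the uniform H\"older bound gives $p=\infty$ as well. Thus (i) follows from Proposition \ref{Ploc}.

(ii) Let $r>0$ and $s_\lambda:=r\lambda^{-1/\theta}$. Choose $p_1\in[1,N/\gamma)$ with $p_1q>N/\gamma$. Since $F(u)$ is bounded in $L^{p_1}$, Duhamel's formula gives $u(r)-G_r*u_0\in L^{p_1}$. The rescaling $g\mapsto\lambda^\gamma g(\lambda\,\cdot)$ sends this difference to $0$ in $L^{p_1}$ as $\lambda\to\infty$. Hence \eqref{H2} is equivalent to
\begin{equation}\label{H2'}
\lim_{r\to\infty}\limsup_{\lambda\to\infty}\|u_\lambda(s_\lambda)-U_0\|_\omega=0 .
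\end{equation}
This condition is necessary. Indeed, $U(s_\lambda)\to U_0$ in $L^1_\omega$, and scale invariance gives
\[
\|u_\lambda(s_\lambda)-U(s_\lambda)\|_\omega\le C\|u(r)-U(r)\|_{N/\gamma,\infty}.
\]

Conversely, assume \eqref{H2'}. We apply \eqref{stab} from time $s_\lambda$ on, and use Proposition \ref{Pdecay}(a) and the continuity in $(\pi,t)$. This yields
\[
\lim_{r\to\infty}\limsup_{\lambda\to\infty}\sup_{s_\lambda\le s\le1}\|u_\lambda(s)-U(s)\|_\omega=0 .
\]
By Proposition \ref{Pdecay}(c), the same is true with the norm replaced by $|\{|u_\lambda(s)-U(s)|>1\}|$.

Let $t\ge r$ and consider a level $k\le t^{-\gamma\theta}$. Write $k=\lambda^{-\gamma}$ with $\lambda\ge t^\theta$. Then $s:=t\lambda^{-1/\theta}$ belongs to $[s_\lambda,1]$, and
\[
k^{N/\gamma}|\{|u(t)-U(t)|>k\}|=|\{|u_\lambda(s)-U(s)|>1\}| .
\]
The left-hand side therefore tends to $0$ as $t\to\infty$, uniformly for such levels. For $k>t^{-\gamma\theta}$ it is at most $\|u_{t^\theta}(1)-U(1)\|_p^p$, for any finite $p$ as in (i). This tends to $0$ by the proof of (i).
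\end{proof}

\begin{remark}\label{Reven}
Theorem \ref{T1} holds for $F(u)=|u|^q$, with two changes in the proof. In Lemma \ref{Llevel}, the lower bound for $u$ is obtained by considering the solution $-u(t,-x,y)$. In Lemma \ref{Lreg}, we take $e=u^2/2$ and replace $\xi^2-\eta^2$ by $\xi-\eta$ in $\Gamma$; the right-hand side becomes $Ch\|f\|_\infty\|f\|_2^2$.
\end{remark}

\begin{remark}\label{Runique}
In case (b), $U$ is the only self-similar solution with bounded profile that takes the datum $U_0$ in $L^1_\loc$. Indeed, any such solution $\tilde U$ satisfies, for $s\le1\le R$,
\[
\int_{|z|<R}|\tilde U(s)|=R^{N-\gamma}\int_{|z|<1}|\tilde U(s/R^2)|\le CR^{N-\gamma}.
\]
So $\tilde U(s)\to U_0$ in $L^1_\omega$. Since $\|\tilde U(s)\|_\infty^{q-1}\le Cs^{-1/2}$, estimate \eqref{K2} gives $\tilde U=U$.
\end{remark}

\subsection{The case \texorpdfstring{$p>p_*$}{p>p*}}
\begin{proof}[Proof of Theorem \ref{T2}\textup{(i)}]
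We take $d=\gamma-1$ in Section \ref{S4}. The hypothesis on $q$ is equivalent to $b>\frac12$. The function $v_\tau(t,x,y):=\tau^au(\tau t,\tau^bx,\tau^{1/2}y)$ solves \eqref{E} with $\pi=(1,\tau^{1-2b},1)$. Its datum is bounded by $\kappa\zeta|(\zeta x,y)|^{-\gamma}$, where $\zeta:=\tau^{b-1/2}\to\infty$. The marginal of this datum is $\tau^{d/2}m_0(\tau^{1/2}y)$, which is bounded by $C|y|^{-d}$.

Suppose that these marginals converge in $\mathcal D'$ to some $m'$ along a sequence. By Remark \ref{Rinf}, $v_\tau(1)\to W[m'](1)$ in $L^1_\rho$ along that sequence. By Proposition \ref{Pdecay}(d),
\[
|v_\tau(1)|\le C,\qquad\int_\R|v_\tau(1)|^p\,dx\le C(1+|y|)^{-d(p+q-1)/q}.
\]
The last function is integrable for $p>p_*$, so the convergence holds in $L^p$. This proves that \eqref{H3} is sufficient.

Conversely, suppose that $v_\tau(1)\to W[m](1)$ in $L^p$. Every limit point $m'$ of the marginals satisfies $W[m'](1)=W[m](1)$. Hence $H_1m'=H_1m$, and $m'=m$ by the Fourier transform.

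Finally, assume \eqref{H1}. Proposition \ref{Ploc} and \eqref{K3} give $H_{\eps_\lambda}(\lambda^dm_0(\lambda\,\cdot))\to m$ in $L^1_\rho$. Since $\eps_\lambda\to0$, this implies \eqref{H3}.
\end{proof}

\subsection{The case \texorpdfstring{$p=p_*$}{p=p*}}
\begin{proof}[Proof of Theorem \ref{T2}\textup{(ii)}]
Write $p=p_*$ and $\varsigma:=\frac{N-\gamma}{\gamma-1}$. We have
\[
\varsigma=\frac{p-1}q=\beta(\gamma p-N),\qquad(\gamma-1)\frac{p+q-1}q=n .
\]
The formula for $\|V(t)\|_p$ follows from $\int_\R|\cN_M(t)|^p=C|M|^{(p+q-1)/q}t^{-\varsigma}$.

By Proposition \ref{Pdecay}(d), the integral of $|u(t)|^p$ over $\{|y|\le t^{1/2}\}$ is $O(t^{-\varsigma})$. The same holds over $\{|y|\ge t^\beta\}$, because $u_{t^\beta}(1)$ is bounded in $L^\infty\cap L^{N/\gamma,\infty}$ on $\{|y|\ge1\}$. We cover the remaining region by $O(\log t)$ shells $\{r<|y|<2r\}$, with $r$ dyadic and $t^{1/2}\le r\le t^\beta$. For such $r$, let
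\[
A:=(r^{1-\gamma}/t)^{1/q},\qquad\ell:=tA^{q-1},\qquad v(s,x,y):=A^{-1}u(ts,\ell x,ry).
\]
The function $v$ solves \eqref{E} with $c=1$, $\eps=t/\ell^2$ and $\nu=t/r^2$. The ratio $\zeta:=\ell/r$ satisfies $\zeta^q=t/r^{1/\beta}\ge1$, so that $\eps\le\nu\le1$. The contribution of the shell to $\|u(t)-V(t)\|_p^p$ is at most
\[
t^{-\varsigma}\int_{1<|y|<2}\int_\R|v(1,x,y)-\cN_{m(y)}(1,x)|^p\,dx\,dy .
\]
By Proposition \ref{Pdecay}(d), $v(1)$ is bounded in $L^1\cap L^\infty$ on $\{1<|y|<2\}$. It is therefore enough to prove that
\begin{equation}\label{mid}
\|v(1)-\cN_{m(y)}(1,x)\|_\rho\to0\qquad\text{if }r/t^{1/2}\to\infty\text{ and }r/t^\beta\to0 .
\end{equation}

In this limit $\eps,\nu\to0$ and $r,\zeta\to\infty$. At time $s_0:=\zeta^{-q}$ we have
\[
v(s_0,x,y)=\zeta\,u_r(1,\zeta x,y).
\]
By Proposition \ref{Ploc}, $u_r(1)\to U(1)$ in $L^1_\rho$, and by \eqref{K3} the marginal of $U(1)$ is $m$. We use \eqref{K3} once more, and the identity $\|\cN_M-\cN_{M'}\|_1=|M-M'|$. They reduce \eqref{mid} to the case in which $u_r(1)$ is replaced by a fixed $g\in C_c^\infty$, and $m$ by the marginal $m_g$ of $g$.

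Let then $v'$ solve \eqref{E} with datum $\zeta g(\zeta x,y)$. For each $y'$, let $v_{y'}(s,x)$ solve the one-dimensional equation with viscosity $\eps$ and datum $\zeta g(\zeta x,y')$. This is a solution of \eqref{E} that does not depend on $y$. By \eqref{K3}, for $s\le1$,
\[
\int_\R|v'(s,x,y)-v_{y'}(s,x)|\,dx\le H_{\nu s}\Big(\int_\R|g(x,\cdot)-g(x,y')|\,dx\Big)(y)\le C(\sqrt\nu+|y-y'|).
\]
As $v'$ is continuous, we may take $y'=y$. Theorem \ref{Tsource} with $N=1$ gives $v_y(1-s_0)\to\cN_{m_g(y)}(1)$ in $L^1(\R)$ for each $y$. Dominated convergence in $y$ proves \eqref{mid}.
\end{proof}

\section{The case \texorpdfstring{$\gamma=N$}{gamma=N}: proof of Theorem \ref{T3}}\label{S6}

We call the range $q>1+\frac1N$ \emph{diffusive} and the range $q\le1+\frac1N$ \emph{convective}. For $L>0$ we define a height $A=A(t,L)$ and a length $\ell=\ell(t,L)$ by
\[
\begin{aligned}
&A=Lt^{-N/2},&&\ell=t^{1/2}&&\text{(diffusive range)},\\
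&A=(Lt^{-(N+1)/2})^{1/q},&&\ell=tA^{q-1}=t^bL^{(q-1)/q}&&\text{(convective range)}.
\end{aligned}
\]
Here $b=1-\frac{(N+1)(q-1)}{2q}\ge\frac12$ is the exponent of Section \ref{S4} for $d=n$. In both ranges $A\ell t^{n/2}=L$. The rescaling
\[
\cR g(x,y):=A^{-1}g(\ell x,t^{1/2}y)
\]
divides the $L^1$ and $L^{1,\infty}$ norms by $L$, and it sends $\cU_M(t)$ to $\cU_{M/L}(1)$.

\subsection{The far field}
Let $u^r$ be the solution of \eqref{eq} with datum $u_0\one_{\{|z|>r\}}$. Put
\[
B(r,t):=r^{-1}\quad\text{if }N=1,\qquad B(r,t):=\min\{r^{-N},(tr^n)^{-1/q}\}\quad\text{if }N\ge2 .
\]
For $N\ge2$ we have $\int_\R|u_0|\one_{\{|z|>r\}}\,dx\le Cr^{-n}$. The maximum principle and Lemma \ref{Llevel}(b) therefore give, in every dimension,
\begin{equation}\label{ur}
\|u^r(t)\|_\infty\le C_0B(r,t),\qquad\int_0^t\|u^r(s)\|_\infty^{q-1}ds\le CtB(r,t)^{q-1}.
\end{equation}
For $t\ge1$ we also have
\[
B(R(t),t)\le A(t,1),\qquad tr^nB(r,t)^q\le1\quad\text{if }r\ge R(t).
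\]

\begin{lemma}\label{Lfar}
For all $t\ge1$, $\|u^{R(t)}(t)\|_{1,\infty}\le C$.
\end{lemma}

\begin{proof}
For $i\ge0$ let
\[
r_i:=2^iR(t),\qquad B_i:=B(r_i,t),\qquad X_i:=r_i+tB_i^{q-1},\qquad d_i:=u^{r_i}(t)-u^{r_{i+1}}(t).
\]
Then $B_{i+1}\le2^{-1/q}B_i$ and $X_ir_i^n\le2/B_i$. The difference of the data of $u^{r_i}$ and $u^{r_{i+1}}$ is supported in $\{|z|\le2r_i\}$ and has $L^1$ norm at most $C$. Let $\Lambda\ge1$. By \eqref{tail}, \eqref{ur} and $r_i\ge t^{1/2}$, the integral of $|d_i|$ outside the box $Q_{4\Lambda X_i,4\Lambda r_i}$ is at most $C/\Lambda$. This box has measure at most $C\Lambda^N/B_i$.

Given $k>0$, let $J$ be the first index with $C_0B_J\le k$. For $i<J$ take $\Lambda_i:=(C_0B_i/k)^{1/(2N)}>1$. By \eqref{ur}, $|u^{R(t)}(t)|\le k+\sum_{i<J}|d_i|$. Chebyshev's inequality outside the boxes gives
\[
k\,|\{|u^{R(t)}(t)|>2k\}|\le C\sum_{i<J}\Big(\frac{k\Lambda_i^N}{B_i}+\frac1{\Lambda_i}\Big)\le C\sum_{i<J}\frac1{\Lambda_i}\le C ,
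\]
since the $\Lambda_i$ decrease at least geometrically.
\end{proof}

\subsection{The inner part}
For $t\ge1$ set
\[
h(t):=u(t)-u^{R(t)}(t),\qquad K(t):=\|h(t)\|_1,\qquad E(t):=\|h(t)-\cU_{M(t)}(t)\|_1 .
\]
Conservation of mass and contraction give $\int h(t)=M(t)$ and $K(t)\le C\log(1+t)$. By \eqref{size}, $|M(t)-M(s)|\le C\log(t/s)$ for $1\le s\le t$. We apply Lemma \ref{Llevel}(b) or (c), starting from time $t/2$, with $k=C_0A(t/2,1)$. By \eqref{ur}, $(|u(t/2)|-k)_+\le|h(t/2)|$. Hence
\begin{equation}\label{sup}
\|u(t)\|_\infty\le CA\big(t,1+K(t/2)\big)\qquad\text{for }t\ge2 .
\end{equation}

\begin{proposition}\label{Pinner}
For every $\eta\in(0,1)$ there is $C_\eta$ such that $E(t)\le\eta|M(t)|+C_\eta$ for all $t\ge1$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of times.} Suppose that $\Psi:=E-\eta|M|$ is unbounded above. Since it is locally bounded, there is a sequence $\tau\to\infty$ such that $\Psi(\tau)\to\infty$ and $\Psi(s)\le\Psi(\tau)+1$ for $1\le s\le\tau$. Put $L:=E(\tau)+|M(\tau)|$. Then
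\[
L\to\infty,\qquad L\le C\log\tau,\qquad E(\tau)\ge\frac\eta{1+\eta}L .
\]
For $1\le s\le\tau$ we have
\begin{equation}\label{Kb}
K(s)\le\Psi(s)+(1+\eta)|M(s)|\le L+1+C\log(\tau/s).
\end{equation}
We may assume that $M(\tau)/L\to\bar M$. From now on $A$, $\ell$ and $\cR$ correspond to the pair $(\tau,L)$. We shall prove that $\cR h(\tau)\to\cU_{\bar M}(1)$ in $L^1$. This gives $E(\tau)=o(L)$, which is a contradiction.

\emph{Step 2: concentration.} For $2\le s\le\tau$ let $K'(s):=1+K(s)+K(s/2)$. We claim that
\begin{equation}\label{speed}
sA(s,K'(s))^{q-1}\le C\ell\,(s/\tau)^{1/3}.
\end{equation}
In the convective range the left-hand side equals $s^bK'(s)^{(q-1)/q}$, and the claim follows from \eqref{Kb} and $b\ge\frac12$. In the diffusive range it is at most $Cs^{1/2}$, because $K'(s)\le C\log s$.

Let $\Lambda\ge1$, $\phi_0(z):=|z|^2/(1+|z|^2)$, and
\[
\phi(x,y):=\phi_0\Big(\frac x{\Lambda\ell},\frac y{\Lambda\tau^{1/2}}\Big),\qquad I(s):=\int|h(s)|\phi .
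\]
Since $\ell\ge R(\tau)\ge\tau^{1/2}$, we have $|\phi_x|\le C/(\Lambda\ell)$ and $|\Delta\phi|\le C/(\Lambda\tau)$. Also $\phi\le Cs/(\Lambda\tau)$ on $\{|z|<R(2s)\}$ for $s\le\tau/2$. We write
\[
h(2s)=\big(u-u^{R(s)}\big)(2s)+\big(u^{R(s)}-u^{R(2s)}\big)(2s).
\]
We apply \eqref{K1} to the first difference on $[s,2s]$ and to the second on $[0,2s]$. By \eqref{ur} and \eqref{sup}, in both cases $D$ is bounded by a multiple of the left-hand side of \eqref{speed}. The second difference initially has $L^1$ norm at most $C$ and is supported in $\{|z|\le R(2s)\}$. Thus
\[
I(2s)\le I(s)+C\Lambda^{-1}K'(s)(s/\tau)^{1/3}\qquad\text{for }2\le s\le\tau/2 .
\]
We sum over dyadic times, starting in $[2,4]$ where $I\le C$, and use \eqref{Kb}. The result is
\begin{equation}\label{conc}
\int|\cR h(s)|\,\phi_0(z/\Lambda)\,dz=\frac{I(s)}L\le\frac CL+\frac C\Lambda\Big(\frac s\tau\Big)^{1/4}\qquad\text{for }2\le s\le\tau .
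\end{equation}
In particular, the sequence $\cR h(\tau)$ is tight.

\emph{Step 3: identification of the limit.} The function $v(s):=\cR u(\tau s)$ solves \eqref{E} with $\pi=(\tau A^{q-1}/\ell,\tau/\ell^2,1)$. Let $\sigma:=L^{-1/(2N)}$, and write
\[
v(\sigma)=f+g,\qquad f:=\cR h(\sigma\tau),\qquad g:=\cR u^{R(\sigma\tau)}(\sigma\tau).
\]
By \eqref{ur}, $\|g\|_\infty\le CA(\sigma\tau,1)/A\to0$. By \eqref{Kb}, $f$ is bounded in $L^1$. By \eqref{conc} with $\Lambda=1$, $\int|f|\phi_0\to0$. Finally, $\int f=M(\sigma\tau)/L\to\bar M$, because $\log(1/\sigma)=o(L)$. So $f$ concentrates to $\bar M\delta_0$.

In the diffusive range we have $\eps=1$ and $c=\tau^{(1-N(q-1))/2}L^{q-1}$. By \eqref{sup} and \eqref{Kb}, $\|v(\sigma)\|_\infty\le CL^{1/4}$. Duhamel's formula gives
\[
\|v(1)-G_{1-\sigma}*(f+g)\|_\infty\le CcL^{q/4}\to0 ,
\]
since $L\le C\log\tau$. Hence $v(1)\to\bar MG_1$ uniformly.

In the convective range we have $c=1$ and $\eps\to0$. By Lemma \ref{Llevel}(b), both $S_s^\pi f$ and $S^\pi_s(f+g)$ are bounded by $2\|g\|_\infty+Cs^{-(N+1)/(2q)}$. The $(q-1)$-th power of this bound is integrable at $s=0$, because $b>0$. So \eqref{K2} gives
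\[
\|v(1)-S^\pi_{1-\sigma}f\|_\omega\le C\|g\|_\omega\to0 .
\]
By Theorem \ref{Tsource}, $S^\pi_{1-\sigma}f\to W[\bar M\delta_0](1)$ in $L^1$.

In both ranges, then, $v(1)\to\cU_{\bar M}(1)$ in $L^1_\loc$. By \eqref{ur}, $v(1)-\cR h(\tau)\to0$ uniformly. Since $\cR h(\tau)$ is tight, it converges to $\cU_{\bar M}(1)$ in $L^1$.
\end{proof}

\subsection{Convergence in the norm of the datum}
\begin{proof}[Proof of Theorem \ref{T3}]
Let $L(t):=1+|M(t)|$. Proposition \ref{Pinner} gives $K(t)\le CL(t)$. By Lemma \ref{Lfar} and \eqref{sup},
\begin{equation}\label{final}
\|u(t)\|_{1,\infty}\le CL(t),\qquad\|u(t)\|_\infty\le CA(t,L(t)).
\end{equation}
Interpolation and scaling yield \eqref{T3a}.

In view of \eqref{T3a}, estimate \eqref{T3b} holds at the times when $|M(t)|$ is below any fixed bound. It remains to show that $\|u(t)-\cU_{M(t)}(t)\|_X=o(\|\cU_{M(t)}(t)\|_X)$ along every sequence with $|M(t)|\to\infty$. We rescale with the pair $(t,|M(t)|)$, which sends $\cU_{M(t)}(t)$ to $\cU_{\pm1}(1)$. By Proposition \ref{Pinner}, $\cR h(t)-\cU_{\pm1}(1)\to0$ in $L^1$. By Lemma \ref{Lfar}, $\cR u^{R(t)}(t)\to0$ in $L^{1,\infty}$. So $\cR u(t)-\cU_{\pm1}(1)\to0$ in $L^{1,\infty}$. This difference is bounded by \eqref{final}, and it therefore tends to $0$ in $L^p$ for $1<p<\infty$. In the diffusive range the uniform H\"older bound gives $p=\infty$.
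\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
The upper bound is \eqref{final}. Let $M_0$ be large. If $|M(t)|\ge M_0$, then \eqref{T3b} gives $\|u(t)\|_2^2\ge C^{-1}L(t)A(t,L(t))$. The lower bound then follows from $\|u\|_2^2\le C\|u\|_{1,\infty}\|u\|_\infty$ and \eqref{final}.

Let now $|M(t)|\le M_0$ and $R:=R(t)$. Since $A(t,1)=1/R$, we have to prove that $\|u(t)\|_\infty\ge1/(CR)$. For $2\le s\le t$ we have $L(s)\le C\min\{\log s,\,1+\log(t/s)\}$. Hence \eqref{final} and interpolation give
\[
\int_0^t\|u(s)\|_q^q\,ds\le CR,\qquad\int_0^t\|u(s)\|_2\,ds\le CtR^{-1/2}.
\]
Suppose that $k_+\ne0$; the case $k_-\ne0$ is treated in the same way on the negative half-line. Take $0\le\psi\in C_c^\infty((1,2))$, $\psi\not\equiv0$, and let $\varphi(x):=\psi(x/(\Lambda R))$ with $\Lambda\ge1$. We test the equation with $\varphi$ and use $t\le R^2$:
\[
\Big|\int(u(t)-u_0)\varphi\Big|\le\frac{CR}{\Lambda R}+\frac{CtR^{-1/2}}{(\Lambda R)^{3/2}}\le\frac C\Lambda .
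\]
As $t\to\infty$, $\int u_0\varphi\to k_+\int\psi(x)x^{-1}dx\ne0$. For a fixed large $\Lambda$, $|\int u(t)\varphi|$ is therefore bounded away from $0$. Since $\int\varphi\le C\Lambda R$, the lower bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} S. Benachour and Ph. Lauren\c cot. Global solutions to viscous Hamilton--Jacobi equations with irregular initial data. \emph{Comm. Partial Differential Equations} 24 (1999), 1999--2021.

\bibitem{CL} E. A. Carlen and M. Loss. Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier--Stokes equation. \emph{Duke Math. J.} 81 (1995), 135--157.

\bibitem{Ca} A. Carpio. Large time behaviour in convection-diffusion equations. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 23 (1996), 551--574.

\bibitem{CK} G.-Q. Chen and K. H. Karlsen. $L^1$-framework for continuous dependence and error estimates for quasilinear anisotropic degenerate parabolic equations. \emph{Trans. Amer. Math. Soc.} 358 (2006), 937--963.

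\bibitem{CP} G.-Q. Chen and B. Perthame. Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 645--668.

\bibitem{DIQ} N. De Nitti, L. I. Ignat and F. Quir\'os. Convection--diffusion equations with non-integrable initial data. arXiv:2611.22679 (2026).

\bibitem{Dix} D. B. Dix. Large-time behaviour of solutions of Burgers' equation. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 132 (2002), 843--878.

\bibitem{EIQ1} J. Endal, L. I. Ignat and F. Quir\'os. Large-time behaviour for anisotropic stable nonlocal diffusion problems with convection. \emph{J. Math. Pures Appl.} 179 (2023), 277--336.

\bibitem{EIQ2} J. Endal, L. I. Ignat and F. Quir\'os. Heat equations with fast convection: source-type solutions and large-time behaviour. \emph{Discrete Contin. Dyn. Syst. Ser. S} 17 (2024), 1497--1512.

\bibitem{EVZ1} M. Escobedo, J. L. V\'azquez and E. Zuazua. Asymptotic behaviour and source-type solutions for a diffusion-convection equation. \emph{Arch. Rational Mech. Anal.} 124 (1993), 43--65.

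\bibitem{EVZ2} M. Escobedo, J. L. V\'azquez and E. Zuazua. A diffusion-convection equation in several space dimensions. \emph{Indiana Univ. Math. J.} 42 (1993), 1413--1440.

\bibitem{EZ} M. Escobedo and E. Zuazua. Large time behavior for convection-diffusion equations in $\R^N$. \emph{J. Funct. Anal.} 100 (1991), 119--161.

\bibitem{GMP1} T.-E. Ghoul, N. Masmoudi and E. Pacherie. Nonlinear enhanced dissipation in viscous Burgers type equations II. \emph{Comm. Partial Differential Equations} 48 (2023), 1286--1322.

\bibitem{GMP2} T.-E. Ghoul, N. Masmoudi and E. Pacherie. Nonlinear enhanced dissipation in viscous Burgers-type equations. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 42 (2025), 755--805.

\bibitem{GGK} B. H. Gilding, M. Guedda and R. Kersner. The Cauchy problem for $u_t=\Delta u+|\nabla u|^q$. \emph{J. Math. Anal. Appl.} 284 (2003), 733--755.

\bibitem{GP} F. Golse and B. Perthame. Optimal regularizing effect for scalar conservation laws. \emph{Rev. Mat. Iberoam.} 29 (2013), 1477--1504.

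\bibitem{He} L. Herraiz. Asymptotic behaviour of solutions of some semilinear parabolic problems. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999), 49--105.

\bibitem{Ka} G. Karch. Scaling in nonlinear parabolic equations. \emph{J. Math. Anal. Appl.} 234 (1999), 534--558.

\bibitem{Kr} S. N. Kru\v zkov. First order quasilinear equations with several independent variables. \emph{Mat. Sb. (N.S.)} 81 (1970), 228--255.

\bibitem{LP} T.-P. Liu and M. Pierre. Source-solutions and asymptotic behavior in conservation laws. \emph{J. Differential Equations} 51 (1984), 419--441.

\bibitem{ZPKC} X. Zheng, D. Pilarczyk, G. Karch and M. Cannone. Large self-similar solutions of a convection--diffusion equation. arXiv:2610.07259 (2026).

\end{thebibliography}

\end{document}
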